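\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\Orb}{{\rm Orb}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\om}{\omega_{\mathcal M}}

\begin{document}

\title[Skeletons under optimal regularity]{Optimal regularity for skeletons and statistical stability with mostly expanding and mostly contracting centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mi and Cao proved that a $C^{1+}$ diffeomorphism with mostly expanding and mostly contracting centers has one physical measure for each point of its skeleton. We find the exact regularity needed for this. The correspondence holds for all such maps whose derivative has a given concave modulus of continuity $\omega$ if and only if $\liminf_n\frac1{\log n}\sum_{j\le n}\omega(2^{-j})=0$. The same condition defines an explicit residual set of $C^1$ diffeomorphisms, to which we extend their stability theorems. We also show that the skeleton determines the closures of the basins, which answers a question of Mi and Cao, and that the basins vary continuously in volume while their number is constant.
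\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$. Write $\om(x,f)$ for the set of weak$^*$ accumulation points of $\frac1n\sum_{j<n}\delta_{f^jx}$. An invariant probability $\mu$ is a \emph{physical measure} if its \emph{basin}
$$B(\mu,f)=\big\{x\in M:\om(x,f)=\{\mu\}\big\}$$
has positive volume. \emph{Statistical stability} concerns the dependence of these measures on $f$. The classical methods use bounded distortion and absolute continuity of holonomies, so they usually assume that $f$ is $C^{1+}$, that is, that $Df$ is H\"older continuous. In this paper we determine how much of this assumption is needed for an open class of non-uniformly hyperbolic maps.

Suppose that $TM=E^u\oplus_\succ E^{cu}\oplus_\succ E^{cs}$ is a dominated splitting, with $E^u$ uniformly expanding and $E^{cu}$ possibly zero. Following \cite{CYZ}, an invariant measure is a \emph{Gibbs $u$-state} if its entropy along the strong unstable foliation equals $\int\log|\det Df|_{E^u}|\,d\mu$. We write $f\in PH^1_{EC}(M)$ if, for every Gibbs $u$-state, the Lyapunov exponents are positive along $E^{cu}$ and negative along $E^{cs}$. This class is $C^1$ open \cite{MC}. Its $C^{1+}$ elements have finitely many physical measures, whose basins cover almost all of $M$ \cite{MCY}.

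For hyperbolic periodic points $p,q$, write $p\prec q$ if $W^u(\Orb(p))$ meets $W^s(\Orb(q))$ transversally, and $p\sim q$ if $p\prec q$ and $q\prec p$. The homoclinic class of $p$ is denoted by $H(p,f)$.

\begin{definition}[\cite{MC}]
A \emph{skeleton} of $f\in PH^1_{EC}(M)$ is a set $\{p_1,\dots,p_k\}$ of hyperbolic periodic points of stable index $\dim E^{cs}$ such that
\begin{enumerate}[(S1)]
\item each $C^1$ disk transverse to $E^{cs}$ meets some $W^s(\Orb(p_i))$ transversally;
\item $p_i\prec p_j$ only if $i=j$.
\end{enumerate}
\end{definition}

Mi and Cao \cite{MC} constructed skeletons for all maps in $PH^1_{EC}(M)$. For the $C^{1+}$ ones, they proved that physical measures correspond to skeleton points and deduced statistical stability.

To measure regularity, embed $M$ in a Euclidean space and regard $Df$ as a matrix-valued function on $M$. Put
$$\omega_f(r)=\sup_{d(x,y)\le r}\|Df(x)-Df(y)\|,\qquad \Delta_n(f)=1+\sum_{j=1}^n\omega_f(2^{-j}),$$
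and
$$\R=\Big\{f\in{\rm Diff}^1(M):\ \liminf_{n\to\infty}\frac{\Delta_n(f)}{\log n}=0\Big\}.$$
This set depends neither on the embedding nor on the metric. It is large in two senses.
\begin{itemize}
\item It contains the $C^{1+}$ and the $C^{1+{\rm Dini}}$ maps, for which $\Delta_n$ is bounded. It also contains all maps with $\omega_f(r)=o(1/|\log r|)$.
\item It is $C^1$ residual. Indeed, it contains the smooth maps, and it equals $\bigcap_m\bigcup_{n\ge m}\{\Delta_n<\frac1m\log n\}$, where each $\Delta_n$ is $C^1$ continuous.
\end{itemize}

\begin{main}\label{A}
Let $f\in PH^1_{EC}(M)\cap\R$, and let $\{p_1,\dots,p_k\}$ be a skeleton. Then $f$ has exactly $k$ physical measures. They are ergodic, their basins cover Lebesgue almost all of $M$, and they can be numbered so that
$$\supp(\mu_i)=\overline{W^u(\Orb(p_i))}=H(p_i,f),\qquad \overline{B(\mu_i,f)}=\overline{W^s(\Orb(p_i))}.$$
Moreover, $B(\mu_i,f)$ has positive volume in every open set that meets it.
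\end{main}

We always number the measures so that $\mu_i$ is homoclinically related to $p_i$, in the sense of Lemma \ref{periodic}. The identity for the basins was known for $C^{1+}$ maps with mostly contracting center \cite{DVY} (for the essential closure) or mostly expanding center \cite{Ya}. For mixed centers it was left open in \cite{MC}, even for $C^{1+}$ maps.

\begin{main}\label{B}
Let $f$, $p_i$ and $\mu_i$ be as in Theorem \ref{A}. There is a $C^1$ neighborhood $\V$ of $f$ with the following properties.
\begin{enumerate}
\item Each $g\in\V\cap\R$ has at most $k$ physical measures. It has exactly $k$ if and only if the continuations satisfy $p_i(g)\not\prec p_j(g)$ for all $i\ne j$.
\item If $g_n\to f$ in ${\rm Diff}^1(M)$ and $\nu_n$ is a physical measure of $g_n$, then every accumulation point of $(\nu_n)$ is a convex combination of $\mu_1,\dots,\mu_k$.
\item If $g_n\in\V\cap\R$ has $k$ physical measures and $g_n\to f$ in ${\rm Diff}^1(M)$, then for each $i$,
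$$\mu_i(g_n)\to\mu_i\quad\text{and}\quad \Leb\big(B(\mu_i(g_n),g_n)\,\triangle\,B(\mu_i,f)\big)\to0.$$
\end{enumerate}
\end{main}

In particular, $PH^1_{EC}(M)\cap\R$ is weakly statistically stable in the sense of \cite{MC}, and (3) applies on a relatively open and dense subset of it. For $C^{1+}$ maps with mostly contracting center, continuity of the basins is due to \cite{DVY}.

The regularity condition is optimal. A \emph{modulus} is a continuous, increasing, concave function $\omega$ with $\omega(0)=0$. We say that $f$ is $C^{1+\omega}$ if $\omega_f=O(\omega)$.

\begin{main}\label{C}
Let $\omega$ be a modulus such that
\begin{equation}\label{bad}
\liminf_{n\to\infty}\frac1{\log n}\sum_{j=1}^n\omega(2^{-j})>0.
\end{equation}
For every $k$, there is a $C^{1+\omega}$ Anosov diffeomorphism of $\mathbb T^2$ that has a one-point skeleton and at least $k$ physical measures supported on disjoint Cantor sets.

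Consequently, the conclusion of Theorem \ref{A} holds for all $C^{1+\omega}$ maps in $PH^1_{EC}(M)$, on all manifolds $M$, if and only if \eqref{bad} fails.
\end{main}

The closest earlier results that we know of are the following.
\begin{itemize}
\item Physical measures of $C^1$ generic maps were obtained by Campbell--Quas \cite{CQ} for expanding circle maps, by Qiu \cite{Qiu} for hyperbolic attractors, by Hua--Yang--Yang \cite{HYY} for mostly contracting centers, and by Yang \cite{Ya} for mostly expanding centers. Theorem \ref{A} allows mixed centers, and membership in its residual set can be read from $Df$.
\item Ding--Gan--Tong \cite{DGT} constructed SRB measures for $C^{1+{\rm Dini}}$ mostly expanding attractors.
\item For $C^{1+}$ maps, Cao--Mi \cite{CM} extended finiteness and basin covering to centers whose signs depend on the Gibbs $u$-state. We do not treat that larger class.
\item A logarithmic threshold for uniqueness appears in Berbee's work on $g$-measures \cite{Be}, and in Pavlov's theorem on equilibrium states of expansive systems with non-uniform specification \cite{Pa}.
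\end{itemize}

We neither use nor prove absolute continuity of conditional measures or of holonomies. The proof has three ingredients.
\begin{itemize}
\item Orbits that follow a hyperbolic measure satisfying the entropy formula for about $n$ iterates occupy volume at least $n^{-1/4}e^{-C\Delta_n}$. This adapts Bowen's entropy argument \cite{Bo74}. Since hyperbolicity is not uniform, we cut orbits at visits to a Pesin block. Recording the cuts costs only a small multiple of $\log n$ in entropy.
\item If one such measure is connected to another, an orbit can switch between them at of order $n$ distinguishable times. These orbits would occupy more volume than is available. Counting switching times is an idea of Pavlov \cite{Pa}.
\item A typical point is asymptotic to a point on the unstable manifold of a skeleton orbit. Condition (S2) then forces its empirical measures to converge.
\end{itemize}

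Section \ref{s2} collects the tools. Section \ref{s3} proves the volume estimate, and Section \ref{s4} applies it to general dominated splittings. Theorems \ref{A} and \ref{B} are proved in Section \ref{s5}, and Theorem \ref{C} in Section \ref{s6}. The appendix proves a large deviation bound that is uniform in the map.

\section{Preliminary}\label{s2}

Let $f$ be a $C^1$ diffeomorphism with a dominated splitting $TM=E\oplus_\succ F$. For $f\in PH^1_{EC}(M)$ we take $E=E^u\oplus E^{cu}$ and $F=E^{cs}$. The same letters denote the continuations of these bundles for nearby maps. We use an adapted metric \cite{Go}, so that
$$\|Df|_{F(x)}\|\cdot\|Df^{-1}|_{E(fx)}\|\le\kappa<1.$$
Put $\varphi=\log|\det Df|_E|$ and $S_n\psi=\sum_{j<n}\psi\circ f^j$, and write $S_n^g$ for Birkhoff sums of another map $g$. Let
$$B_n(x,r)=\{y:d(f^jx,f^jy)\le r\text{ for }0\le j\le n\}.$$
The sequence $\Delta_n=\Delta_n(f)$ is nondecreasing and concave. It satisfies $\Delta_{2n}\le2\Delta_n$ and $\Delta_n=o(n)$.

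\subsection{Disks and Pesin blocks}
Fix a narrow forward invariant cone field $\mathcal C$ around $E$. From now on, a \emph{disk} is an open $C^1$ disk of dimension $\dim E$ tangent to $\mathcal C$. A \emph{$\rho$-disk} is a relatively compact ball of intrinsic radius $\rho$ in a disk. For each small $\rho$, the volumes of $\rho$-disks lie between two positive constants.

There is $c>0$ with the following \emph{crossing property}. If $\rho$ is small, a $\rho$-disk and a ball of radius $\rho$ tangent to $F$ whose centers are within $c\rho$ of each other intersect, at intrinsic distance at most $\rho/2$ from both centers.

For $\ell\in\mathbb N$ and $\alpha>0$, consider the inequalities
\begin{equation}\label{block}
\prod_{i<k}\|Df^\ell|_{F(f^{i\ell}x)}\|\le e^{-\alpha k\ell},\qquad \prod_{i<k}\|Df^{-\ell}|_{E(f^{-i\ell}x)}\|\le e^{-\alpha k\ell}.
\end{equation}
Let $\Lambda^s_\ell(f,\alpha)$ be the set where the first holds for all $k$. The \emph{block} $\Lambda_\ell(f,\alpha)$ is the compact set where both hold for all $k$. We call $n$ an \emph{$(\ell,\alpha)$-hyperbolic time} of $y$ if the second holds at $x=f^ny$ for all $k\le n/\ell$.

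The next lemma is standard. See \cite[Section 8]{ABC} and \cite[Lemma 3.2]{MC} for (1), and \cite[Lemma 2.7]{ABV} for (2).

\begin{lemma}\label{local}
Given $\ell$ and $\alpha$, there are $\delta,C>0$ and $\lambda\in(0,1)$ such that:
\begin{enumerate}
\item For $g$ close to $f$, each $x\in\Lambda^s_\ell(g,\alpha)$ is the center of a $C^1$ ball $W^s_\delta(x)$ of radius $\delta$ tangent to $F$, on which $d(g^nx,g^ny)\le C\lambda^nd(x,y)$.
\item Let $n$ be an $(\ell,\alpha)$-hyperbolic time of $x$, let $\rho\le\delta$, and let $D$ contain a $C\lambda^n\rho$-disk centered at $x$. Then $x$ has a neighborhood $V$ in $D$ such that $f^nV$ is a $\rho$-disk centered at $f^nx$, and ${\rm diam}\,f^jV\le C\lambda^{n-j}\rho$ for $0\le j\le n$.
\end{enumerate}
\end{lemma}

\subsection{Frequency of hyperbolic times}
An invariant measure is \emph{$\alpha$-hyperbolic} if almost everywhere its exponents are greater than $2\alpha$ along $E$ and less than $-2\alpha$ along $F$. A \emph{saddle measure} is an ergodic measure that is $\alpha$-hyperbolic for some $\alpha>0$. The following is a form of the Pliss-like lemma of Andersson--V\'asquez \cite{AV}.

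\begin{lemma}\label{good}
Let $\mathcal K$ be a compact set of $\alpha$-hyperbolic measures, and let $0<\varepsilon<1/2$. There are $\ell\in\mathbb N$ and a continuous function $\theta\ge0$, with $\int\theta\,d\mu<\varepsilon\alpha$ for all $\mu\in\mathcal K$, such that every $g$ that is $C^1$ close to $f$ has the following properties.
\begin{enumerate}
\item Suppose $S^g_m\theta(x)\le\varepsilon\alpha m$ for all $m\ge n$. Then, for all but at most $3\varepsilon n$ integers $j\in[0,n)$, the time $j$ is $(\ell,\alpha)$-hyperbolic for $x$ and $g^jx\in\Lambda^s_\ell(g,\alpha)$.
\item If $\nu$ is $g$-invariant and $\int\theta\,d\nu<\varepsilon\alpha$, then $\nu(\Lambda_\ell(g,\alpha))\ge1-2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuous functions
$$a_n(x)=\max\big\{0,\ \log\|Df^n|_{F(x)}\|+2\alpha n,\ \log\|Df^{-n}|_{E(f^nx)}\|+2\alpha n\big\}$$
form a subadditive cocycle, and $\frac1n\int a_n\,d\mu\to0$ for each $\mu\in\mathcal K$. By compactness, after taking a common multiple, there is one $N$ with $\frac1N\int a_N\,d\mu<\varepsilon\alpha/2$ on $\mathcal K$. Put $\theta=a_N/N+\varepsilon\alpha/2$.

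Averaging over the $N$ ways of cutting an orbit into pieces of length $N$ gives $a_\ell\le S_\ell(a_N/N)+O(1)$. Fix $\ell$ so large that $a_\ell<S_\ell\theta$. This strict inequality persists for $g$ close to $f$. Hence $j$ has both properties in (1) as soon as
$$S^g_k\theta(g^jx)\le\alpha k\ \ (k\ge1),\qquad S^g_k\theta(g^{j-k}x)\le\alpha k\ \ (1\le k\le j).$$

For $j<n\le k$ the first condition holds, since $S^g_{2k}\theta(x)\le\alpha k$. So the integers $j<n$ that violate it can be covered, greedily, by disjoint intervals in $[0,2n)$ on which $\theta$ has average greater than $\alpha$. Their total length is at most $S^g_{2n}\theta(x)/\alpha\le2\varepsilon n$. In the same way, at most $\varepsilon n$ integers violate the second condition. This proves (1). Item (2) follows from the maximal ergodic theorem for $g$ and $g^{-1}$.
\end{proof}

\subsection{Periodic points related to a measure}
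The next statement follows from the Liao--Gan shadowing lemma; see \cite[Lemmas 3.3 and 3.4]{MC}.

\begin{lemma}\label{periodic}
For each saddle measure $\mu$ there is a hyperbolic periodic point $p_\mu$ of stable index $\dim F$ with the following property. For every block $\Lambda$ there is $\delta'>0$ such that each point of $\supp(\mu|\Lambda)$ is a limit of periodic points $q\sim p_\mu$ whose local stable and unstable manifolds have radius $\delta'$.
\end{lemma}

We say that $\mu$ is \emph{homoclinically related} to $p$ if $p\sim p_\mu$. The unstable and stable manifolds of such points are tangent to $E$ and $F$, so their intersections are always transverse.

\begin{lemma}\label{transition}
Let $\mu$ be a saddle measure and $\Lambda$ a block.
\begin{enumerate}
\item Let $z\in\supp(\mu|\Lambda)$, and let $\rho,\rho'$ be small. Suppose $W^u(\Orb(p_\mu))$ contains a $2\rho'$-disk centered in an open set $O'$. Then there is $L$ such that the image under $f^L$ of every $\rho$-disk centered in $B(z,c\rho/2)$ contains a $\rho'$-disk centered in $O'$.
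\item Given $\delta>0$, there is an open set $O\supset\supp(\mu|\Lambda)$ such that the following holds for all $g$ close to $f$. Each $\delta$-disk centered in $O$ meets $W^s(\Orb(p_\mu(g)))$, and each ball of radius $\delta$ tangent to $F$ and centered in $O$ meets $W^u(\Orb(p_\mu(g)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $q\in B(z,c\rho/2)$ from Lemma \ref{periodic}. The disks in question cross $W^s_{loc}(q)$ at distance at least $\rho/2$ from their boundaries, and at an angle bounded from below. The inclination lemma is uniform over such a family. Since $W^u(\Orb(q))$ accumulates on the given $2\rho'$-disk in the $C^1$ topology, (1) follows.

For (2), cover $\supp(\mu|\Lambda)$ by finitely many small balls centered at points $q$ from Lemma \ref{periodic}. Their local invariant manifolds and the relations $q\sim p_\mu$ persist under perturbation. Now use the crossing property and the inclination lemma.
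\end{proof}

\subsection{Gibbs states}
For $f\in PH^1_{EC}(M)$, let $G^u(f)$ be the set of Gibbs $u$-states, and put
$$G^{cu}(f)=\Big\{\mu\in G^u(f):h_\mu(f)=\int\varphi\,d\mu\Big\},\qquad \B_f=\{x:\om(x,f)\subset G^{cu}(f)\}.$$
We use the following results of Mi and Cao, all of which hold for $C^1$ maps.

\begin{proposition}\label{MC}
Let $f\in PH^1_{EC}(M)$.
\begin{enumerate}
\item The set $G^u(f)$ is compact and contains almost every ergodic component of each of its elements. For some $\alpha>0$, all its elements are $\alpha$-hyperbolic \cite[Lemma 2.6 and Proposition 3.5]{MC}.
\item The set $\B_f$ has full volume in $M$ and in every disk. The map $f\mapsto G^{cu}(f)$ is upper semi-continuous \cite[Theorems 4.2 and 4.5]{MC}.
\item Skeletons exist. For $g$ close to $f$, the continuation of a skeleton of $f$ satisfies {\rm(S1)} and contains a skeleton of $g$ \cite[Theorem 7.1 and Lemma 5.2]{MC}.
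\end{enumerate}
\end{proposition}

For $g=f$, the next estimate is a theorem of Crovisier--Yang--Zhang \cite{CYZ}. Uniformity in $g$ is proved in Appendix \ref{app}.

\begin{proposition}\label{LD}
Let $f\in PH^1_{EC}(M)$, and let $\psi$ be continuous with $\int\psi\,d\mu<0$ for all $\mu\in G^u(f)$. There are $C,b>0$ such that $\Leb\{S_n^g\psi>0\}\le Ce^{-bn}$ for all $n$ and all $g$ in a $C^1$ neighborhood of $f$.
\end{proposition}

\section{Abundance of typical orbit segments}\label{s3}

In this section $f$ is any $C^1$ diffeomorphism with a dominated splitting, and $\Lambda=\Lambda_\ell(f,\alpha)$ is a block. Constants may depend on all fixed data, but not on the orbit segments or their lengths.

\subsection{Distortion}

\begin{lemma}\label{dist}
There are $r_0,C>0$ and $\lambda\in(0,1)$ such that, if $x,f^nx\in\Lambda$ and $y\in B_n(x,r_0)$, then
\begin{equation}\label{close}
d(f^jx,f^jy)\le C\lambda^{\min\{j,n-j\}}\qquad(0\le j\le n).
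\end{equation}
Moreover, for every subspace $P\subset\mathcal C(y)$ of dimension $\dim E$,
\begin{equation}\label{jac}
\big|\log|\det Df^n|_P|-S_n\varphi(x)\big|\le C\Delta_n.
\end{equation}
\end{lemma}

\begin{proof}
Write $v_j=\exp^{-1}_{f^jx}(f^jy)=v_j^E+v_j^F$. For $|i|\le\ell$ we have $v_{j+i}=Df^iv_j+o(|v_j|)$, uniformly as $r_0\to0$. By domination, the inequality $|v_j^F|\le|v_j^E|$ passes from $j$ to $j+1$. So it fails for $j<j_0$ and holds for $j\ge j_0$, for some $j_0\le n+1$.

In the first range $|v_j|\le2|v_j^F|$. For small $r_0$ this gives
$$|v^F_{j+\ell}|\le e^{\alpha\ell/2}\|Df^\ell|_{F(f^jx)}\|\,|v_j^F|.$$
Since $x\in\Lambda$, we get $|v_j|\le Ce^{-\alpha j/2}$ for $j<j_0$. In the second range, the same argument applied backwards from $f^nx$ gives $|v_j|\le Ce^{-\alpha(n-j)/2}$. This proves \eqref{close}.

Next we estimate the modulus of continuity of $\varphi$. Put $\widetilde\omega(r)=\min\{1,r+\omega_f(r)\}$. For nearby points $w,w'$, the parallel transport of $E(w')$ to $w$ is the graph of a linear map $E(w)\to F(w)$. Let $a(w,w')$ be its norm. Domination gives
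$$a(fw,fw')\le\kappa\,a(w,w')+C\widetilde\omega(d(w,w')).$$
Iterate this backwards until the two orbits separate to a fixed distance, or indefinitely if they never do. With $Q\ge2$ a Lipschitz constant of $f^{-1}$, we obtain
$$|\varphi(w)-\varphi(w')|\le C\sum_{i\ge0}\kappa^i\,\widetilde\omega\big(Q^id(w,w')\big).$$
Among the numbers $CQ^i\lambda^j$, $j\ge0$, only $O(i+1)$ exceed $1/2$, and each dyadic interval contains boundedly many. Hence $\sum_{j\le n}\widetilde\omega(CQ^i\lambda^j)=O(i+\Delta_n)$. Together with \eqref{close}, this gives $|S_n\varphi(y)-S_n\varphi(x)|=O(\Delta_n)$.

Finally, $Df^jP$ approaches $E(f^jy)$ exponentially fast, so $\log|\det Df^n|_P|=S_n\varphi(y)+O(1)$.
\end{proof}

\begin{lemma}\label{piece}
Let $0<r\le r_0$. For every sufficiently small $\rho>0$ there are $n_0,C$ with the following property. Suppose $n\ge n_0$ and $x,f^nx\in\Lambda$, and let $D$ be a $\rho$-disk centered within $c\rho$ of $x$. Then there is $V=V(D,x,n)\subset D\cap B_n(x,r)$ such that $f^nV$ is a $\rho$-disk whose center is exponentially close to $f^nx$. For Borel sets $Y\subset f^nV$ of positive volume,
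$$e^{-C\Delta_n}\le\frac{\Leb_D(f^{-n}Y)}{e^{-S_n\varphi(x)}\,\Leb_{f^nV}(Y)}\le e^{C\Delta_n}.$$
\end{lemma}

\begin{proof}
The disk $D$ meets $W^s_\rho(x)$ at a point $x'$ at distance at least $\rho/2$ from $\partial D$. We have $d(f^jx,f^jx')\le C\lambda^j\rho$. If $\rho$ is small, $n$ is therefore an $(\ell,\alpha/2)$-hyperbolic time of $x'$. Apply Lemma \ref{local}(2) at $x'$. The resulting set $V$ lies in $B_n(x,O(\rho))\subset B_n(x,r)$, and the volume estimate follows from \eqref{jac}.
\end{proof}

\subsection{A lower bound from the entropy formula}\label{ss}
Fix $r\le r_0/4$, a small $\rho$ as in Lemma \ref{piece}, a point $z$, and a Borel set $A\subset\Lambda\cap B(z,c\rho/4)$. For $m\ge1$, choose a maximal set $\Gamma_m(A)\subset A\cap f^{-m}A$ such that $y\notin B_m(x,2r)$ for distinct $x,y\in\Gamma_m(A)$. The sets $B_m(x,r)$, $x\in\Gamma_m(A)$, are disjoint, and the sets $B_m(x,2r)$ cover $A\cap f^{-m}A$. Define
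$$Z_m(A)=\sum_{x\in\Gamma_m(A)}e^{-S_m\varphi(x)}.$$
If $D$ is a $\rho$-disk centered in $B(z,c\rho/2)$ and $m\ge n_0$, Lemma \ref{piece} gives
\begin{equation}\label{vol}
\Leb_D\Big(\bigcup_{x\in\Gamma_m(A)}V(D,x,m)\Big)=Z_m(A)\,e^{O(\Delta_m)}.
\end{equation}
In particular,
\begin{equation}\label{upper}
Z_m(A)\le e^{C\Delta_m}\qquad(m\ge1).
\end{equation}

Call a saddle measure $\mu$ a \emph{Pesin state} if $h_\mu(f)=\int\varphi\,d\mu$.

\begin{proposition}\label{mass}
Let $\mu$ be a Pesin state with $\mu(A)>0$. There are $K,C$ such that, for all $n>K$,
$$\max_{|m-n|\le K}Z_m(A)\ge n^{-1/4}e^{-C\Delta_n}.$$
\end{proposition}

\begin{proof}
\emph{Cutting the orbits.} By ergodicity, $s(x)=\max\{j\le0:f^jx\in A\}$ is finite almost everywhere. Choose $K$ with $\mu\{s<-K\}\le1/32$. Fix $n>K$, and set
$$t(x)=n+s(f^nx),\qquad\tau=t-s,\qquad\Phi(x)=S_{\tau(x)}\varphi(f^{s(x)}x).$$
Thus $t$ is the last visit to $A$ up to time $n$. Either $\tau=0$, or $\tau>0$ and $1\le t\le n$.

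The Birkhoff sums of $\tau$ and $\Phi$ under $f^n$ telescope, and $(s\circ f^{Nn})/N\to0$ in measure. So their Birkhoff averages converge in measure to $n$ and to $n\int\varphi\,d\mu$. Since $\tau\ge0$ and $|\Phi|\le\|\varphi\|_\infty\tau$, the ergodic theorem shows that both functions are integrable, with
\begin{equation}\label{means}
\int\tau\,d\mu=n,\qquad\int\Phi\,d\mu=n\int\varphi\,d\mu.
\end{equation}

\emph{The entropy of the cuts.} Let $\eta$ be the partition that has $\{\tau=0\}$ as one atom and divides $\{\tau>0\}$ according to the value of $(s,t)$. Put
$$Y=\{s\ge-K,\ t\ge n-K\},\qquad p=1-\mu(Y)\le1/16.$$
The set $Y$ is a union of at most $(K+1)^2$ atoms, and $|\tau-n|\le K$ on it.

Outside $Y$, the conditional mean of $\tau$ is at most $n/p$, and each value of $\tau$ corresponds to at most $n$ atoms. A nonnegative integer random variable with mean $a$ has entropy at most $1+\log(1+a)$. Therefore
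\begin{equation}\label{cuts}
H_\mu(\eta)\le\log2+2\log(K+1)+p\Big(\log n+1+\log\big(1+\tfrac np\big)\Big)\le\tfrac18\log n+C,
\end{equation}
where the term containing $p$ is omitted if $p=0$.

\emph{A generator.} For each $x$ with $\tau(x)>0$, choose measurably $y(x)\in\Gamma_{\tau(x)}(A)$ such that $f^{s(x)}x\in B_{\tau(x)}(y(x),2r)$. Let $\xi$ be the refinement of $\eta$ according to $y(x)$. It has finite entropy, because $\log\#\Gamma_m(A)=O(m)$ whenever $\Gamma_m(A)\neq\emptyset$.

Take two typical points with the same two-sided $\xi$-itinerary under $f^n$. They have the same cutting times $in+s(f^{in}x)$, $i\in\mathbb Z$. These times tend to $\pm\infty$, both orbits lie in $\Lambda$ at these times, and the orbits are $4r$-close at all times. By \eqref{close} the two points coincide. So $\xi$ is a generator for $f^n$, and
\begin{equation}\label{gen}
\int\Phi\,d\mu=n\,h_\mu(f)\le H_\mu(\eta)+H_\mu(\xi|\eta).
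\end{equation}

\emph{Conclusion.} Let $P$ be an atom of $\eta$ of positive measure on which $\tau=m>0$, and let $\mu_P$ be the conditional measure. By \eqref{jac}, $|\Phi(x)-S_m\varphi(y(x))|\le C\Delta_m$ on $P$. The inequality $\sum q_i(b_i-\log q_i)\le\log\sum e^{b_i}$, valid for probability vectors $(q_i)$, gives
$$H_{\mu_P}(\xi)-\int\Phi\,d\mu_P\le\log Z_m(A)+C\Delta_m.$$
On $\{\tau=0\}$ the left side is zero. Sum over the atoms with weights $\mu(P)$, using \eqref{upper} outside $Y$. By concavity and \eqref{means}, $\int\Delta_\tau\,d\mu\le\Delta_n$. With \eqref{cuts} and \eqref{gen}, we obtain
$$0\le\tfrac18\log n+C\Delta_n+\mu(Y)\max_{|m-n|\le K}\log Z_m(A).$$
Since $\mu(Y)\ge1/2$, the proposition follows.
\end{proof}

\section{Pesin states and homoclinic classes}\label{s4}

\subsection{Uniqueness and supports}
For SRB measures of $C^{1+}$ maps, uniqueness within a homoclinic class is proved in \cite{HHTU} by means of absolute continuity. The following theorem plays that role here. It needs no uniformly expanding bundle.

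\begin{main}\label{D}
Let $f\in\R$ have a dominated splitting $E\oplus_\succ F$, and let $\mu,\nu$ be Pesin states.
\begin{enumerate}
\item If $p_\mu\prec p_\nu$, then $\mu=\nu$.
\item $\supp(\mu)=\overline{W^u(\Orb(p_\mu))}=H(p_\mu,f)$.
\end{enumerate}
\end{main}

\begin{proof}
(1) Suppose $\mu\ne\nu$. Choose a continuous function $u$ with $\int u\,d\mu<-2$ and $\int u\,d\nu>2$. By Lemma \ref{good}, some block $\Lambda$ has positive measure for both. Take $r\le r_0/4$ such that $d(x,y)\le r$ implies $|u(x)-u(y)|<1$, and then take $\rho$ small. Pick $z\in\supp(\mu|\Lambda)$ and $z'\in\supp(\nu|\Lambda)$.

By Lemma \ref{periodic} and the inclination lemma, $W^u(\Orb(p_\mu))$ contains a $2\rho$-disk centered in $O'=B(z',c\rho/2)$. Let $L$ be given by Lemma \ref{transition}(1) with $\rho'=\rho$.

The ergodic theorem provides $J\in\mathbb N$ and sets $A\subset\Lambda\cap B(z,c\rho/4)$ and $A'\subset\Lambda\cap B(z',c\rho/4)$, with $\mu(A)>0$ and $\nu(A')>0$, such that for all $j\ge J$,
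\begin{equation}\label{signs}
S_ju(f^{-j}x)<-2j\quad(x\in A),\qquad S_ju(x')>2j\quad(x'\in A').
\end{equation}
Let $n$ be large. By Proposition \ref{mass}, there are $m'\in[n,2n]$ and a set $I\subset[n,2n]$ of at least $n/C$ integers, any two differing by at least $J+L$, such that
$$Z_{m'}(A')\ge n^{-1/4}e^{-C\Delta_n},\qquad Z_m(A)\ge n^{-1/4}e^{-C\Delta_n}\quad(m\in I).$$

Fix a $\rho$-disk $D$ centered at $z$. For $m\in I$ and $x\in\Gamma_m(A)$, the $\rho$-disk $f^mV(D,x,m)$ is centered in $B(z,c\rho/2)$. Its image under $f^L$ therefore contains a $\rho$-disk $D_{m,x}$ centered in $O'$. Define
$$W_m=\bigcup_{x\in\Gamma_m(A)}\ \bigcup_{x'\in\Gamma_{m'}(A')}f^{-m-L}V(D_{m,x},x',m')\subset D.$$
This union is disjoint. Since $L$ is fixed, Lemma \ref{piece} and \eqref{vol} give
$$\Leb_D(W_m)\ge Z_m(A)Z_{m'}(A')e^{-C\Delta_n}\ge n^{-1/2}e^{-C'\Delta_n}.$$

The sets $W_m$, $m\in I$, are pairwise disjoint. Indeed, suppose $w\in W_{m_1}\cap W_{m_2}$ with $m_1<m_2$, and put $j=m_2-m_1-L\in[J,n]$. During the times $[m_1+L,m_2)$, the orbit of $w$ is $r$-close to an orbit segment starting in $A'$, because $w\in W_{m_1}$. It is also $r$-close to a segment ending in $A$, because $w\in W_{m_2}$. By \eqref{signs}, $S_ju(f^{m_1+L}w)$ is both greater than $j$ and less than $-j$, which is impossible.

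It follows that $\Leb_D(D)\ge n^{1/2}e^{-C\Delta_n}$ for all large $n$. This contradicts $f\in\R$.

(2) By Lemmas \ref{good} and \ref{periodic}, $\supp(\mu)\subset H(p_\mu,f)\subset\overline{W^u(\Orb(p_\mu))}$. Suppose some $w\in W^u(\Orb(p_\mu))$ lies outside $\supp(\mu)$. Take a block $\Lambda$ of positive measure and $z\in\supp(\mu|\Lambda)$. Choose $r\le r_0/4$ with $d(w,\supp(\mu))>3r$, and then $\rho$ small. Apply Lemma \ref{transition}(1) with $O'=B(w,r)$ and a small $\rho'\le r$.

Let $A=\supp(\mu|\Lambda)\cap B(z,c\rho/4)$. Define $I$ (with $J=1$), $D$ and the $\rho'$-disks $D_{m,x}$ as above, and put
$$W_m=\bigcup_{x\in\Gamma_m(A)}f^{-m-L}D_{m,x}.$$
Then $\Leb_D(W_m)\ge n^{-1/4}e^{-C\Delta_n}$ for $m\in I$. A point of $W_m$ stays within $r$ of $\supp(\mu)$ up to time $m$, and it is farther than $r$ from $\supp(\mu)$ at time $m+L$. So these sets are again pairwise disjoint, and $\Leb_D(D)\ge n^{3/4}e^{-C\Delta_n}$ for all large $n$. This contradicts $f\in\R$.
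\end{proof}

\subsection{Convergence of empirical measures}

\begin{proposition}\label{conv}
Let $f\in\R$ have a dominated splitting, and let $x\in M$. Suppose that, for some $\alpha>0$, every $\nu\in\om(x,f)$ is $\alpha$-hyperbolic and satisfies $h_\nu(f)\ge\int\varphi\,d\nu$. Then $x\in B(\mu,f)$ for some Pesin state $\mu$, and every disk containing $x$ meets $W^s(\Orb(p_\mu))$.
\end{proposition}

\begin{proof}
There are countably many hyperbolic periodic points, so by Theorem \ref{D} there are countably many Pesin states. By Ruelle's inequality and the ergodic decomposition of entropy, almost every ergodic component of each $\nu\in\om(x,f)$ is a Pesin state. Hence $\nu$ is a countable convex combination of Pesin states.

Say that $x$ \emph{charges} a Pesin state $\mu$ if $\nu\ge a\mu$ for some $\nu\in\om(x,f)$ and $a>0$. We claim that in this case:
\begin{enumerate}[(i)]
\item every disk containing $x$ meets $W^s(\Orb(p_\mu))$;
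\item $x$ is forward asymptotic to a point of $W^u(\Orb(p_\mu))$.
\end{enumerate}
Choose $\varepsilon>0$ with $a(1-2\varepsilon)>3\varepsilon$, and apply Lemma \ref{good} to $\mathcal K=\om(x,f)\cup\{\mu\}$. Take $\delta$ from Lemma \ref{local} and $O$ from Lemma \ref{transition}(2), for the block $\Lambda_\ell(f,\alpha)$. Then $\nu(O)>3\varepsilon$, and $S_m\theta(x)\le\varepsilon\alpha m$ for all large $m$.

Apply Lemma \ref{good}(1) along a sequence of times whose empirical measures converge to $\nu$. Since $O$ is open, there are arbitrarily large $(\ell,\alpha)$-hyperbolic times $j$ with $f^jx\in O\cap\Lambda^s_\ell(f,\alpha)$. For large such $j$, the image under $f^j$ of a given disk through $x$ contains a $\delta$-disk centered in $O$. This gives (i). Also $W^s_\delta(f^jx)$ meets $W^u(\Orb(p_\mu))$, which gives (ii).

Now let $x$ charge both $\mu$ and $\mu'$. By (ii), some $y\in W^u(\Orb(p_\mu))$ has $\om(y,f)=\om(x,f)$. Apply (i) to $y$, to $\mu'$, and to a disk in $W^u(\Orb(p_\mu))$. We obtain $p_\mu\prec p_{\mu'}$, and so $\mu=\mu'$ by Theorem \ref{D}. Thus $x$ charges only one Pesin state, and $\om(x,f)=\{\mu\}$.
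\end{proof}

\section{Proofs of the main results}\label{s5}

Let $f\in PH^1_{EC}(M)\cap\R$, with skeleton $\{p_1,\dots,p_k\}$. Proposition \ref{conv} applies to every point of $\B_f$.

\begin{lemma}\label{simplex}
The set $G^{cu}(f)$ is the convex hull of distinct Pesin states $\mu_1,\dots,\mu_k$ with $p_{\mu_i}\sim p_i$. Moreover, $\B_f=\bigcup_iB(\mu_i,f)$, and $W^u(\Orb(p_i))\cap B(\mu_j,f)=\emptyset$ for $i\ne j$.
\end{lemma}

\begin{proof}
The disk $W^u_{loc}(p_i)$ contains a point of $\B_f$. Proposition \ref{conv} gives a Pesin state $\mu_i\in G^{cu}(f)$ with $p_i\prec p_{\mu_i}$. By (S1), $p_{\mu_i}\prec p_j$ for some $j$. The relation $\prec$ is transitive, so (S2) gives $j=i$. Thus $p_{\mu_i}\sim p_i$, and the $\mu_i$ are distinct by (S2).

Any ergodic $\mu\in G^{cu}(f)$ is a Pesin state, and $p_\mu\prec p_j$ for some $j$. By Theorem \ref{D}, $\mu=\mu_j$. By Proposition \ref{MC}(1) and Ruelle's inequality, almost every ergodic component of an element of $G^{cu}(f)$ lies in $G^{cu}(f)$. This proves the first assertion. The other two follow from Proposition \ref{conv} and (S2).
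\end{proof}

Apply Lemma \ref{good} with $\mathcal K=G^u(f)$ and $\varepsilon=1/10$. Put $\Lambda=\Lambda_\ell(f,\alpha)$ and $K_i=\supp(\mu_i|\Lambda)$, so that $\mu_i(K_i)\ge4/5$. Take $\delta$ from Lemma \ref{local} and $O_i\supset K_i$ from Lemma \ref{transition}(2). Define
\begin{align*}
N_n(g)&=\{x:S^g_m\theta(x)>\varepsilon\alpha m\text{ for some }m\ge n\},\\
Y_{i,n}(g)&=\big\{x:\#\{0\le j<n:g^jx\in O_i\}>n/2\big\}.
\end{align*}
Proposition \ref{LD}, applied to $\theta-\varepsilon\alpha$, shows that for all $g$ close to $f$,
\begin{equation}\label{tail}
\Leb(N_n(g))\le Ce^{-bn}.
\end{equation}

\begin{lemma}\label{capture}
Let $g\in\R$ be close to $f$, and suppose $\{p_1(g),\dots,p_k(g)\}$ is a skeleton of $g$. Then for all $i$ and $n$,
$$\B_g\cap Y_{i,n}(g)\setminus N_n(g)\subset B(\mu_i(g),g).$$
\end{lemma}

\begin{proof}
Let $x$ belong to the left side. Since $3\varepsilon<1/2$, Lemma \ref{good}(1) gives $j$ with $g^jx\in O_i\cap\Lambda_\ell^s(g,\alpha)$. So $x$ is forward asymptotic to a point of $W^u(\Orb(p_i(g)))$, and this point lies in $\B_g$. Now apply Lemma \ref{simplex} to $g$.
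\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{simplex} and Proposition \ref{MC}(2), the basins of $\mu_1,\dots,\mu_k$ cover almost all of $M$. Hence no other measure is physical. Theorem \ref{D} identifies the supports. Proposition \ref{conv}, applied to small disks, gives $B(\mu_i,f)\subset\overline{W^s(\Orb(p_i))}$.

It remains to prove that $\Leb(U\cap B(\mu_i,f))>0$ for every open set $U$ that meets $W^s(\Orb(p_i))$.

Choose $r\le r_0/4$ so that the closed $r$-neighborhood of $K_i$ lies in $O_i$. Take $\rho$ small and $z\in K_i$. By the ergodic theorem, there are $J$ and a set $A\subset\Lambda\cap B(z,c\rho/4)$ with $\mu_i(A)>0$ whose points spend more than half of their first $m$ iterates in $K_i$, for every $m\ge J$. Then $B_m(x,r)\subset Y_{i,m}(f)$ for $x\in A$ and $m\ge J$.

Take a small smooth disk in $U$ through a point of $W^s(\Orb(p_i))$. By Lemma \ref{periodic} and the inclination lemma, its image under some $f^L$ contains a $2\rho$-disk centered in $B(z,c\rho/2)$. Its nearby translates in a chart foliate a box in $U$, and their images contain $\rho$-disks centered in the same ball. By \eqref{vol} and Fubini's theorem,
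$$\Leb\big(f^L(U)\cap Y_{i,m}(f)\big)\ge Z_m(A)e^{-C\Delta_m}$$
for large $m$. By Proposition \ref{mass}, the right side is at least $e^{-o(m)}$ along a sequence $m\to\infty$. Comparing with \eqref{tail}, we find $m$ for which $f^L(U)\cap Y_{i,m}(f)\setminus N_m(f)$ has positive volume. Lemma \ref{capture} and the invariance of the basin finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{MC}(3), the set $\{p_1(g),\dots,p_k(g)\}$ contains a skeleton of $g$, and it is itself a skeleton exactly when (S2) holds. So (1) follows from Theorem \ref{A}.

Every physical measure of $g_n$ belongs to $G^{cu}(g_n)$. Hence (2) follows from Proposition \ref{MC}(2) and Lemma \ref{simplex}.

For (3), we begin with the basins. Let $\gamma>0$. Choose $m$ so large that $Ce^{-bm}<\gamma$ and $\Leb(B(\mu_i,f)\setminus Y_{i,m}(f))<\gamma$. Choose a compact set $X\subset Y_{i,m}(f)$ with $\Leb(B(\mu_i,f)\setminus X)<2\gamma$. Since $O_i$ is open, $X\subset Y_{i,m}(g_n)$ for large $n$. Lemma \ref{capture} and \eqref{tail} give
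$$\Leb\big(B(\mu_i,f)\setminus B(\mu_i(g_n),g_n)\big)<3\gamma.$$
Both families of basins partition $M$ up to null sets, so the volumes of the symmetric differences tend to zero.

Finally, suppose that $\mu_i(g_n)\to\nu$ along a subsequence, and that $\nu\ge a\mu_j$ for some $a>0$. By (2), it suffices to show that $j=i$. Apply Lemma \ref{good} to $G^u(f)$ again, now with $\varepsilon$ such that $a(1-2\varepsilon)>2\varepsilon$. Let $O$ be the open set given by Lemma \ref{transition}(2) for $\mu_j$, the new block and the corresponding $\delta$. For large $n$ in the subsequence,
$$\mu_i(g_n)(O)>2\varepsilon,\qquad\mu_i(g_n)\big(\Lambda_\ell(g_n,\alpha)\big)\ge1-2\varepsilon.$$
So $O\cap\Lambda_\ell(g_n,\alpha)$ contains a point of $B(\mu_i(g_n),g_n)$. Its local stable manifold lies in this basin and meets $W^u(\Orb(p_j(g_n)))$. Lemma \ref{simplex}, applied to $g_n$, gives $j=i$.
\end{proof}

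\section{Optimality of the regularity: proof of Theorem \ref{C}}\label{s6}

We use Bowen's horseshoe of positive measure \cite{Bo75}, which Robinson and Young \cite{RY} placed inside an Anosov map. Here the lengths of its gaps are chosen according to $\omega$.

\subsection{An interval map}
Put $a_j=\min\{1,B\omega(4^{-j})\}$ and $P_n=\prod_{j=1}^n(1+a_j)$. By \eqref{bad} and the monotonicity of $\omega$, we can choose $B$ so that $P_n\ge n^2$ for all large $n$. Choose $c_1\in(0,1)$ with $c_1\sum_{n\ge0}P_n^{-1}<1$, and set
$$\gamma_n=c_12^{-n}P_n^{-1}\ge c_14^{-n}.$$
Starting from $[0,1]$, remove a central gap of length $\gamma_n$ from each of the $2^n$ intervals of generation $n$. The removed length is less than $1$, so we obtain a Cantor set $K$ of positive length. Let $I_0,I_1$ be the intervals of generation $1$.

Define $T$ on $I_0\cup I_1$ as follows. It vanishes at the two left endpoints, and $T'=2$ on $K$. On a gap of generation $n\ge1$, the function $T'-2$ is a symmetric tent of height $4a_n$.

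The image of such a gap has length $2(1+a_n)\gamma_n=\gamma_{n-1}$, and $T$ doubles lengths on $K$. Hence $T$ maps each interval of generation $n$ onto one of generation $n-1$. Thus $T|_K$ is the one-sided full shift on two symbols, and normalized length on $K$ is its $(\frac12,\frac12)$ Bernoulli measure.

If $x,y$ lie in the closure of a gap of generation $n$, concavity gives
$$|T'(x)-T'(y)|\le\frac{8a_n}{\gamma_n}|x-y|\le\frac{8B}{c_1}\,\frac{\omega(\gamma_n)}{\gamma_n}|x-y|\le\frac{8B}{c_1}\,\omega(|x-y|).$$
Since $T'=2$ at the endpoints of the gaps, the same bound with twice the constant holds for all $x,y$. So $T$ is $C^{1+\omega}$.

\subsection{An Anosov diffeomorphism}
Let $A$ be a hyperbolic automorphism of $\mathbb T^2$ with positive eigenvalues. Take $k$ disjoint small boxes, each identified with $[-1,2]^2$ in eigen-coordinates, the first coordinate being unstable. Replace $A$ by a large power, with expanding eigenvalue $\sigma>6$. By minimality of the unstable foliation, we may assume that in each box there are intervals $J_0\subset(0,\frac13)$ and $J_1\subset(\frac23,1)$ of length $1/\sigma$ such that $A$ maps $J_i\times[0,1]$ onto a horizontal strip of full width in $[0,1]^2$.

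In each box, define $H=\min J_i+T/\sigma$ on $I_i$. Extend $H$ to a $C^{1+\omega}$ diffeomorphism of $[-1,2]$ that is the identity near the endpoints and satisfies $H'\ge2/\sigma$. This is possible with $H'$ Lipschitz on the three remaining intervals, because each has length at most $1$ and its prescribed image has length at least $1/3$.

Let $\beta:[-1,2]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$, and zero near the endpoints. Put
$$h(x,y)=\big((1-\beta(y))x+\beta(y)H(x),\ y\big)$$
in each box, and $h={\rm id}$ elsewhere. Then $f=A\circ h$ is a $C^{1+\omega}$ diffeomorphism. Its derivative is upper triangular, with first diagonal entry at least $2$ and second diagonal entry $1/\sigma$. So $f$ is Anosov, and it belongs to $PH^1_{EC}(\mathbb T^2)$. All periodic points of an Anosov diffeomorphism of the torus are homoclinically related, so every skeleton consists of one point.

In each box, $f$ maps $K\times[0,1]$ into itself. It acts by $T$ on the first coordinate and contracts the second. By the ergodic theorem, Lebesgue almost every point of this set of positive area lies in the basin of the Bernoulli measure of the resulting horseshoe. This gives $k$ physical measures with disjoint Cantor supports.

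If \eqref{bad} fails, every $C^{1+\omega}$ diffeomorphism belongs to $\R$, and Theorem \ref{A} applies. This completes the proof of Theorem \ref{C}. \qed

\smallskip
In these examples $E^{cu}=0$. The product with a sufficiently strong linear Anosov map of $\mathbb T^2$ gives examples in which all three bundles are nonzero.

\appendix
\section{Proof of Proposition \ref{LD}}\label{app}

The large deviation theorem for disks \cite[Theorems D and D$'$]{CYZ} gives a cone field around $E^u$ and constants $\rho_1,a,b,\gamma>0$ such that
$$\Leb_D\{S_n\psi>-\gamma n\}\le ae^{-bn}$$
for all $n$ and all $C^1$ balls $D$ of dimension $\dim E^u$, tangent to this cone field, of radius less than $\rho_1$. Below, all balls are of this kind. After narrowing the cone field and adapting the metric, we may assume that every $g$ close to $f$ preserves it and uniformly expands its vectors.

Fix $t>0$ with $t\|\psi\|_\infty<b/2$. Then for some $\beta>0$, all such $D$ and all $N$,
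\begin{equation}\label{mom}
\int_De^{tS_N\psi}\,d\Leb_D\le Ce^{-3\beta N}.
\end{equation}
Choose $\rho<\rho_1/2$ so that $t\psi-\log|\det Df|_{E^u}|$ oscillates by less than $\beta/2$ on sets of diameter $2\rho$. Define
$$I_n(g)=\sup_D\int_De^{tS^g_n\psi}\,d\Leb_D,$$
where $D$ ranges over the balls of radius $\rho$ contained in a concentric ball $D'$ of radius $2\rho$.

Fix a large $N$, and then let $g$ be sufficiently close to $f$. Cover $g^N(D)$ by balls $D_l\subset g^N(D')$ of radius $\rho$, centered at a maximal $\rho$-separated subset of $g^N(D)$. They have bounded overlap, and their doubles lie in $g^N(D')$.

The first $N$ preimages of $D_l$ have diameter at most $2\rho$. Jacobians along the cone field agree with those along $E^u$ up to a bounded factor. Hence the function $e^{tS_N^g\psi}/|\det Dg^N|_{TD'}|$ varies by a factor at most $Ce^{\beta N}$ on $g^{-N}D_l$. Change variables, sum over $l$ and use \eqref{mom}, which remains true for $g$ with a doubled constant. This gives
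$$I_{N+n}(g)\le Ce^{\beta N}\Big(\sup_{D'}\int_{D'}e^{tS_N^g\psi}\,d\Leb_{D'}\Big)I_n(g)\le C'e^{-2\beta N}I_n(g),$$
with $C'$ independent of $N$. If $N$ was chosen with $C'\le e^{\beta N}$, then $I_n(g)\le C''e^{-\beta n}$ for all $n$, uniformly in $g$.

Finally, cover $M$ by finitely many boxes that are smoothly foliated by pieces of such balls $D$. Markov's inequality and Fubini's theorem give the proposition. \qed

\end{document}
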